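\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\tN}{\mathsf{N}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathbf{s}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Lefschetz fibrations and multisections up to $C^r$ isomorphism]{The classification of Lefschetz fibrations\\ with multisections up to $C^r$ isomorphism}
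\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify Lefschetz fibrations with multisections up to $C^r$ isomorphism, for every $0\le r\le\infty$, every fiber genus, every degree and every closed oriented base. We assume no genericity, minimality or positivity, and the multisection may have branch points of any order, nodes and cusps. The complete invariant is a monodromy factorization decorated with jets of explicit orders, together with an Euler class when the marked fiber is not hyperbolic. This extends the correspondence of Baykur and Hayano, and shows exactly when the topological type determines the smooth type. We then classify Lefschetz pencils, whose base points carry further moduli.
\end{abstract}

\maketitle

\section{Introduction}

A Lefschetz fibration turns a $4$--manifold into a word in a mapping class group. By Donaldson's theorem \cite{D}, every closed symplectic $4$--manifold can be studied in this way after blowing up, and its symplectic surfaces enter the picture as multisections \cite{DS,BH1}. The method relies on the fact that the word remembers the fibration. For fibers of genus $g\ge2$ this was proved by Kas \cite{K} and Matsumoto \cite{M}. Baykur and Hayano \cite[Theorems~1.1 and~3.1]{BH2} proved it for fibrations with an $n$--section when $2-2g-n<0$.

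Their theorem concerns relatively minimal fibrations over $S^2$ and embedded multisections with simple positive branching. It also requires that no fiber contain more than one \emph{special point}, meaning a critical point of the fibration or a branch point of the multisection. A perturbation achieves this last condition, but it changes the isomorphism class. Our aim is to give the classification without any of these assumptions, and in every differentiability class.

A $C^r$ isomorphism between fibrations with multisections is a pair of orientation-preserving $C^r$ diffeomorphisms of the total spaces and of the bases (homeomorphisms if $r=0$) which respects the projections and the multisections. We record each special fiber by a system of disjoint curves, arcs and stars in the surface $\Sigma_g$ with a set $\s$ of $n$ marked points. Each member of the system comes from a special point, and we \emph{decorate} it with the $k$--jet of the ideal generated by the base coordinate in a local model for that point. The order is $k=\lceil r/2\rceil$ at a critical point, and $k=\lceil r/m\rceil$ at any other branch point of order $m$. The full list is in Table~\ref{table}.

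\begin{theorem}\label{main}
For all $g,n\ge0$, all $r\in\{0,1,\ldots,\infty\}$ and every closed connected oriented surface $B$, taking monodromy gives a bijection
\[
\left\{\begin{array}{c}
\text{Genus--$g$ Lefschetz fibrations}\\
\text{over $B$ with $n$--sections,}\\
\text{up to $C^r$ isomorphism}
\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}
\text{$r$--decorated factorizations}\\
\text{over $B$ in $\Mod(\Sigma_g;\s)$,}\\
\text{up to Hurwitz equivalence}
\end{array}\right\}.
\]
\end{theorem}

\noindent The objects on the left are those of Definition~\ref{D:triple}. They may be achiral and non-minimal, with any number of special points on a fiber. The multisection may branch to any order, at critical points or elsewhere, and may have singularities $z^2=w^q$. For the four pairs $(g,n)$ with $2-2g-n\ge0$, a decorated factorization also includes the Euler datum of Section~\ref{S:euler}.

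Under the hypotheses of \cite{BH2} the decorations carry no information, and Theorem~\ref{main} reduces to \cite[Theorem~1.1]{BH2}. They also disappear for $r=0$, where we obtain bi-Lipschitz isomorphisms. For $r\ge1$ there is a dichotomy (Corollary~\ref{C:dichotomy}). The topological class of a fibration with an embedded multisection contains one $C^r$ class if no fiber has two special points, and uncountably many otherwise.

The closest precedent for the decorations is in integrable systems. Smooth invariants of a torus fiber with several nodes were noticed in \cite[\S9.8.2]{BF}, and Bolsinov and Izosimov \cite{BI} classified the germs of such fibers up to $C^\infty$ equivalence. We take from them the idea of asking which germs of the base lift to a local model. The case of a plain node with $r=\infty$ in Lemmas~\ref{L:lift} and~\ref{L:jet} is their theorem. We add the models involving a multisection, the exact answer for each finite $r$, and the global classification. For cuspidal Hurwitz curves in rational ruled surfaces, smooth isotopy is governed by braid monodromy \cite{KT,KK}. Topological classifications for more general singular fibers, without multisections, are given in \cite{MM,F}.

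We set up the invariants in Section~\ref{S:setup} and prove Theorem~\ref{main} in Section~\ref{S:equiv}. There we also classify Lefschetz pencils (Theorem~\ref{T:pencil}). Each base point of a pencil determines a complex structure on the whole base sphere. As a result, the classification of pencils in \cite[Corollary~3.10]{BH2} holds for homeomorphisms, but needs additional invariants for diffeomorphisms. Section~\ref{S:examples} contains consequences and examples.

\section{Multisections of Lefschetz fibrations via decorated factorizations}\label{S:setup}

Throughout, $X$ and $B$ are closed, connected, oriented smooth manifolds of dimensions $4$ and $2$. Maps and isotopies of marked surfaces respect the marked points. We use freely that topological and smooth isotopy classes agree on surfaces \cite[Chapter~1]{FM}.

\subsection{Fibrations, multisections, and local models}\label{S:models} \

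A \emph{model} is a function $F\colon\C^2\to\C$ and a curve $C\subset\C^2$ from Table~\ref{table}, where $m,q\ge2$. We also put $m=2$ for the types $\tN$ and $\tD_q$, and $q=1$ for $\tB_m$. The weights define a diagonal action $x\mapsto\lambda\cdot x$ of $\C^*$ which preserves $C$ and satisfies $F(\lambda\cdot x)=\lambda^mF(x)$.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c|c}
type & $F$ & $C$ & weights of $(z,w)$ & jet order $k(r)$\\ \hline
$\tN$ & $zw$ & $\emptyset$ & $(1,1)$ & $\lceil r/2\rceil$\\
$\tN_m$ & $zw$ & $w=z^{m-1}$ & $(1,m-1)$ & $\lceil r/2\rceil$\\
$\tB_m$ & $w$ & $w=z^m$ & $(1,m)$ & $\lceil r/m\rceil$\\
$\tD_q$, $q$ odd & $w$ & $z^2=w^q$ & $(q,2)$ & $r$\\
$\tD_q$, $q$ even & $w$ & $z^2=w^q$ & $(q,2)$ & $\min\{r,\,q/2-1\}$
\end{tabular}
\medskip
\caption{The local models.}\label{table}
\end{table}

\begin{definition}\label{D:triple}
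A \emph{Lefschetz fibration with a multisection}, or a \emph{triple} $(X,f,S)$, is a smooth map $f\colon X\to B$ with connected fibers and a closed set $S\subset X$ such that:
\begin{enumerate}
\item away from finitely many \emph{special points}, $f$ is a submersion and $S$ is a smooth surface transverse to the fibers;
\item for each special point $p$ there are a smooth chart $(z,w)$ centered at $p$ and an orientation-preserving smooth chart $\psi_p$ centered at $f(p)$ in which $(\psi_p\circ f,S)$ is a model $(F,C)$.
\end{enumerate}
We set $\sgn p=1$ if $(z,w)$ preserves the orientation, and $\sgn p=-1$ otherwise. We write $\Delta\subset B$ for the image of the special points. For $y\notin\Delta$ the fiber $X_y$ has genus $g$ and is marked by its $n$ points on $S$.
\end{definition}

The first three types cover all embedded multisections which are locally holomorphic. Indeed, suppose that $f$ is regular at $p$ and that $\psi_p\circ f|_S=z^m$ for a chart $z$ on $S$. Any extension of $z$ to $X$ gives a chart $(z,\psi_p\circ f)$ of type $\tB_m$. A smooth holomorphic curve through the node of $zw$, not contained in a fiber, has the form $w=z^{m-1}u(z)$ with $u(0)\ne0$, possibly after exchanging $z$ and $w$. It has type $\tN_m$ in the chart $(zu^{1/m},wu^{-1/m})$. By Weierstrass preparation, $\tD_q$ covers the singular points of holomorphic curves which meet a smooth fiber with multiplicity two. None of these reductions changes the chart on the base. We do not consider other singularities of $S$.

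The special points allowed in \cite{BH2} are the positive ones of types $\tN$, $\tN_2$ and $\tB_2$.

\subsection{Vanishing systems and their decorations} \

The coordinate $z$ identifies the model fiber $M=F^{-1}(1)$ with $\C^*$ or $\C$. Its marked points $M\cap C$ are the $m$--th roots of unity, except that $\tN$ has none. Its \emph{core} $K$ is the annulus $\{1/2\le|z|\le2\}$ or the disk $\{|z|\le2\}$, respectively. The \emph{symmetries} of $M$ are the maps $z\mapsto\omega z$ with $\omega^m=1$, and for $\tN$ and $\tN_2$ also the maps $z\mapsto\omega/z$. Each extends to a linear map of $\C^2$ which preserves $F$ and $C$ and commutes with the $\C^*$--action. Let $R$ be the symmetry given by the action of $e^{2\pi i/m}$.

\begin{definition}
A \emph{piece} in $(\Sigma_g,\s)$ is a type together with an embedding $\iota\colon K\to\Sigma_g$, taken up to symmetries, such that $\iota^{-1}(\s)$ is the set of marked points of $K$. Its sign is $+1$ if $\iota$ preserves the orientation and $-1$ otherwise. A \emph{vanishing system} is a nonempty finite set of disjoint pieces, up to isotopy.
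\end{definition}

Apart from its sign, a piece of type $\tN$ amounts to a simple closed curve missing $\s$. One of type $\tN_m$ is a curve through $m$ marked points, co-oriented if $m\ge3$. One of type $\tB_m$ is a star with $m$ marked ends, and one of type $\tD_q$ is an arc labeled by $q$. The curves may be trivial or parallel to one another.

The \emph{twist} $T(V)\in\Mod(\Sigma_g;\s)$ of a vanishing system $V$ is the identity off the pieces, and is $z\mapsto e^{2\pi i\theta(|z|)}z$ on each core. Here $\theta=0$ near $2$. On a disk, $\theta=q/m$ on $[0,1]$. On an annulus, $\theta(1)=1/m$ and $\theta=1$ near $1/2$. For positive pieces of types $\tN,\tN_2,\tB_2$ this gives the factors $t_c,\widetilde{t_c},\tau_\gamma$ of \cite{BH2}. On each core the twist is isotopic to $R$ if the boundary is allowed to move. Hence $T(V)$ fixes $V$, piece by piece.

Put $U^\varepsilon=\{|z|,|w|\le\varepsilon\}$ and $M_t^\varepsilon=F^{-1}(t)\cap U^\varepsilon$. For small $t=\lambda^m\ne0$, the map $x\mapsto\lambda\cdot x$ on $K$ defines a piece in $M^\varepsilon_t$. It does not depend on the root $\lambda$, and its complement consists of unmarked collars. Thus the special points over $b\in\Delta$ give a vanishing system $V$ in each nearby regular fiber.

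For a small disk $D$ around $b$, the part of $U^\varepsilon\setminus\Int U^{\varepsilon/2}$ over $D$ misses $S$. It consists of one or two \emph{product collars}
\begin{equation}\label{E:collar}
\{\varepsilon/2\le|\zeta|\le\varepsilon\}\times D,
\end{equation}
with coordinates $(z,f)$ and, at a node, $(w,f)$. Outside the smaller polydisks the fibration over $D$ is trivial. As $t$ goes once around $0$, the marked points of $M_t^\varepsilon$ make $q/m$ of a turn in a disk and $1/m$ of a turn in an annulus. The collar on which $w$ is held fixed makes a full turn in the coordinate $z=t/w$. So the monodromy around $b$ is $T(V)$.

Let $\mathcal G$ be the group of smooth orientation-preserving diffeomorphism germs of $(\C,0)$. It acts by Taylor series on the ring $\C[[t,\bar t]]$, whose maximal ideal we call $\m$. With the convention $\m^\infty=0$, put
\[
\mathcal J_k=\{(\psi)+\m^{k+1}:\psi\in\mathcal G\},\qquad 0\le k\le\infty .
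\]
The group $\mathcal G$ acts transitively on $\mathcal J_k$, and $\mathcal J_0$ is a point. By the formal implicit function theorem, each ideal in $\mathcal J_k$ has a unique expression
\[
(t-a_1\bar t-a_2\bar t^{\,2}-\cdots-a_k\bar t^{\,k})+\m^{k+1},\qquad |a_1|<1 .
\]
All such expressions occur, by Borel's lemma when $k=\infty$.

\begin{definition}
An \emph{$r$--decoration} of a vanishing system assigns to each piece an element of $\mathcal J_{k(r)}$, with $k(r)$ as in Table~\ref{table}. Two assignments are identified if a single element of $\mathcal G$ takes one to the other. Isotopies carry decorations along.
\end{definition}

For a special point $p$ of a triple, let $I_p=(\psi_p)+\m^{k(r)+1}$, an ideal of Taylor series at $f(p)$. Read in any one oriented chart at $b$, the ideals $I_p$ with $f(p)=b$ decorate the vanishing system of $b$. Lemmas~\ref{L:top} and~\ref{L:jet} will show that these data do not depend on the charts.

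\subsection{Global monodromy and Hurwitz equivalence} \

Fix a finite set $\Delta\subset B$ and a point $b_0\notin\Delta$. A \emph{reference path} runs from $b_0$ to a point of $\Delta$ and otherwise avoids $\Delta$. We take such paths up to homotopy and compose paths from right to left. Each reference path $\gamma$ gives a counterclockwise meridian $\widetilde\gamma$.

An \emph{$r$--decorated factorization} is a homomorphism $\rho\colon\pi_1(B\setminus\Delta,b_0)\to\Mod(\Sigma_g;\s)$, together with an $r$--decorated vanishing system $V_\gamma$ for each reference path, such that
\[
\rho(\widetilde\gamma)=T(V_\gamma),\qquad V_{\gamma\ell}=\rho(\ell)^{-1}V_\gamma\quad\text{for every loop }\ell .
\]
Two of these are \emph{Hurwitz equivalent} if one is carried to the other by an orientation-preserving diffeomorphism of $B$ and an element of $\Mod(\Sigma_g;\s)$. A triple determines a decorated factorization by parallel transport, once $X_{b_0}$ is identified with $(\Sigma_g,\s)$.

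Since $T(V)$ fixes $V$, a standard system of paths and loops identifies these data with an arbitrary relation
\[
T(V_l)\cdots T(V_1)=\prod\nolimits_j[\alpha_j,\beta_j],
\]
with one commutator for each handle of $B$, in which the decorated systems $V_i$ are remembered. For $B=S^2$, Hurwitz equivalence is generated by global conjugation and the elementary transformations $(V_{i+1},V_i)\mapsto(T(V_{i+1})V_i,\,V_{i+1})$, because half twists generate the braid group.

\section{$C^r$ equivalence of Lefschetz fibrations with multisections}\label{S:equiv}

Let $(X,f,S)$ and $(X',f',S')$ be triples over $B$. Consider a smooth orientation-preserving diffeomorphism $\phi$ of $B$ with $\phi(\Delta)=\Delta'$, and an isotopy class $h$ of orientation-preserving diffeomorphisms of marked fibers $X_{b_0}\to X'_{\phi(b_0)}$. We call $(\phi,h)$ \emph{$r$--admissible} if:
\begin{enumerate}
\item $h\,\rho(\ell)=\rho'(\phi\ell)\,h$ for all loops $\ell$;
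\item for each reference path $\gamma$, some representative of $h$ takes the pieces of $V_\gamma$ onto those of $V'_{\phi\gamma}$, and $\phi^*I_{p'}=I_p$ whenever it takes the piece of $p$ to the piece of $p'$.
\end{enumerate}

\subsection{Equivalence of decorated factorizations} \

For hyperbolic fibers we will deduce Theorem~\ref{main} from a more precise statement, in which the base map is prescribed.

\begin{theorem}\label{T:lift}
Suppose $2-2g-n<0$. There is a $C^r$ isomorphism $\Phi$ covering $\phi$ and inducing $h$ if and only if $(\phi,h)$ is $r$--admissible. In that case $\Phi$ can be chosen to be a smooth diffeomorphism away from the special points and, for finite $r$, so that $\Phi$ and $\Phi^{-1}$ have Lipschitz derivatives of order $r$.
\end{theorem}

We begin with the models. A \emph{local equivalence} from $(F,C)$ to $(F',C')$ is a pair of homeomorphism germs $\Phi$ of $(\C^2,0)$ and $\phi$ of $(\C,0)$ such that $F'\circ\Phi=\phi\circ F$, $\Phi(C)=C'$ and $\phi$ preserves the orientation. We then call $\Phi$ a \emph{lift} of $\phi$.

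\begin{lemma}\label{L:rigid}
An orientation-preserving mapping class of the marked surface $M$ which commutes with $R$ is represented by a symmetry.
\end{lemma}

\begin{proof}
For $\tN$, $\tB_2$ and $\tD_q$ the mapping class group has order two and both elements are symmetries. In the other cases $R$ is the rotation by $2\pi/m$, and the complement of the marked points is a hyperbolic punctured sphere. By Teichm\"uller's uniqueness theorem, the extremal quasiconformal map in our class commutes with $R$. If it were not conformal, its quadratic differential would be $R$--invariant. It would then descend under $z\mapsto z^m$ to a nonzero integrable holomorphic quadratic differential on $\C\setminus\{0,1\}$, and there is none. So the map is conformal, hence of the form $\omega z^{\pm1}$ with $\omega^m=1$. The action on the marked points shows that $\omega/z$ commutes with $R$ only if $m=2$.
\end{proof}

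\begin{lemma}\label{L:top}
Let $(\Phi,\phi)$ be a local equivalence. Then the two models have the same type and $\Phi$ preserves the orientation. Given $\varepsilon>0$, for all small $t\ne0$ the image of the piece over $t$ is isotopic in $M^\varepsilon_{\phi(t)}$ to the piece over $\phi(t)$.
\end{lemma}

\begin{proof}
The central fiber is a manifold exactly when $F=w$, so $F=F'$. The number of points of $C$ on a nearby fiber is also preserved.

Suppose $F=zw$. The two branches of the central fiber have intersection number $+1$. If $\Phi$ reversed the orientation of $\C^2$, it would reverse that of both branches and change this number to $-1$, which is impossible.

Suppose $F=w$, so that $\Phi=(Z(z,w),\phi(w))$. Let $\eta=\pm1$ be the orientation character of $\Phi$, which is that of each $Z(\cdot,w)$. On $\{z\ne z'\}$ the nowhere zero function $Z(z,w)-Z(z',w)$ is homotopic to $(z-z')^\eta$. As $t$ goes around $0$, the ordered pairs of distinct roots of $z^m=t^q$ trace a cycle along which $z-z'$ has winding number $q(m-1)$. Hence $q'(m-1)=\eta\,q(m-1)$, which gives $\eta=1$ and $q'=q$.

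Now choose $\delta,\delta'$ with $U^{\delta'}\subset\Int\Phi(U^\delta)$ and $\Phi(U^\delta)\subset\Int U^\varepsilon$. For small $t$,
\[
M^{\delta'}_{\phi(t)}\subset\Phi(M^\delta_t)\subset M^\varepsilon_{\phi(t)} .
\]
So the disk or annulus $\Phi(M_t^\delta)$ differs from $M^\varepsilon_{\phi(t)}$ by unmarked collars. Roots $\lambda^m=t$ and $(\lambda')^m=\phi(t)$ identify the interiors of $M^\delta_t$ and $M^\varepsilon_{\phi(t)}$ with $M$, up to radial stretching. Thus $\Phi$ defines a mapping class $\kappa$ of $M$. Move $t$ once around $0$ and let the roots vary continuously. The class $\kappa$ stays constant, while both roots are multiplied by $e^{2\pi i/m}$. Therefore $\kappa=R^{-1}\kappa R$, and $\kappa$ is a symmetry by Lemma~\ref{L:rigid}.
\end{proof}

The next two lemmas determine which germs lift. A germ $\phi$ preserves the ideal $(t)+\m^{k+1}$ exactly when
\begin{equation}\label{E:jet}
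\frac{\partial^j\phi}{\partial\bar t^{\,j}}(0)=0\qquad\text{for all integers }1\le j\le k .
\end{equation}
So $\phi^*I_{p'}=I_p$ means that $\psi_{p'}\circ\phi\circ\psi_p^{-1}$ satisfies \eqref{E:jet}.

\begin{lemma}\label{L:lift}
Fix a model and let $k=k(r)$. Every $\phi\in\mathcal G$ which satisfies \eqref{E:jet} lifts to a $C^r$ diffeomorphism germ, with the additional regularity stated in Theorem~\ref{T:lift}.
\end{lemma}

\begin{proof}
If $\phi(t)=t\,u(t)$ with $u$ smooth and $u(0)\ne0$, then
\begin{equation}\label{E:scale}
x\longmapsto u(F(x))^{1/m}\cdot x
\end{equation}
is a smooth diffeomorphism germ lifting $\phi$. This settles the case $k=\infty$, by Borel's lemma and because a flat function divided by $t$ is smooth.

Let $1\le k<\infty$. The Taylor polynomial of $\phi$ of degree $k$ has the form $tu(t)$. After composing with its inverse we may assume $\phi(t)=t+O(|t|^{k+1})$. The linear isotopy from the identity to $\phi$ is then generated by a smooth time-dependent vector field
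\[
\dot t=v(t),\qquad v(t)=O(|t|^{k+1}).
\]
If $k=0$, any smooth isotopy in $\mathcal G$ from the identity to $\phi$ gives such a field. We suppress time from the notation. We will construct a field $\xi=(\dot z,\dot w)$ which is tangent to $C$ and satisfies $dF(\xi)=v\circ F$.

Say that a smooth function or field on a punctured neighborhood of $0\in\C^2$ has \emph{order} $a$ if its $j$--th derivatives are $O(|x|^{a-j})$ for all $j\ge0$, uniformly in time. Orders add under multiplication. A field of order at least $r+1$ extends by zero to a $C^r$ field with Lipschitz $r$--th derivatives. Its flow and the inverse flow have the same regularity, and they are smooth off the origin. So it suffices to find $\xi$ which is either smooth at $0$ or of order at least $r+1$.

Let $\chi$ be a smooth function on $\C^2\setminus\{0\}$, homogeneous of degree zero, with $\chi=1$ for $|w|\le|z|$ and $\chi=0$ for $|w|\ge2|z|$. Then $\chi/z^j$ and $(1-\chi)/w^j$ have order $-j$.

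For type $\tN$ take
\[
\xi_0=v(zw)\Bigl(\frac{1-\chi}{w},\ \frac{\chi}{z}\Bigr).
\]
Then $w\dot z+z\dot w=v(zw)$, and $\xi_0$ has order $2k+1\ge r+1$.

For type $\tN_m$ take
\[
\xi=\xi_0+\chi\,\frac{v(z^m)}{mz^m}\,(z,-w).
\]
The added term is killed by $dF$ and has order $mk+1\ge2k+1$. On $C$ we have $\chi=1$ and $zw=z^m$, so that $\dot z=v(z^m)/(mz^{m-1})$ and $\dot w=(m-1)v(z^m)/(mz)$. Thus $\dot w=(m-1)z^{m-2}\dot z$, and $\xi$ is tangent to $C$.

For type $\tB_m$ take
\[
\xi=\Bigl(\chi\,\frac{v(z^m)}{mz^{m-1}},\ v(w)\Bigr).
\]
On $C$ it satisfies $\dot w=mz^{m-1}\dot z$. Its second component is smooth and its first has order $mk+1\ge r+1$, which gives the same regularity.

For type $\tD_q$ with $q\ge3$ and $k=r$ take
\[
\xi=\Bigl(\frac q2\,(1-\chi)\,\frac{z\,v(w)}{w},\ v(w)\Bigr).
\]
It has order $r+1$. On $C$ near the origin $\chi=0$, and $2z\dot z=qw^{q-1}\dot w$.

There remains type $\tD_q$ with $q=2j$ and $k=j-1$. By Taylor's formula, $v(w)$ is a combination of the monomials $w^i\bar w^{j-i}$ with smooth coefficients. Hence $jw^{j-1}v(w)=a(w)w^j+b(w)\bar w^j$ with $a,b$ smooth. The smooth field $\xi=(a(w)z+b(w)\bar z,\ v(w))$ is tangent to both branches $z=\pm w^j$.
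\end{proof}

\begin{lemma}\label{L:jet}
If $(\Phi,\phi)$ is a local equivalence consisting of $C^r$ diffeomorphisms, then $\phi$ satisfies \eqref{E:jet} with $k=k(r)$.
\end{lemma}

\begin{proof}
It is enough to treat finite $r\ge1$. Write $\phi(t)=\alpha t+\beta\bar t+o(|t|)$, where $|\alpha|>|\beta|$.

\smallskip\noindent
\textbf{Case 1: types $\tN$, $\tN_m$ and $\tB_m$.} For the first two, put $x=(z,w)$, $P(x)=zw$ and $Z=\Phi$. For $\tB_m$, let $x=z$ be the coordinate on $C$, and put $P(x)=x^m$ and $Z=\Phi|_C$. In each case $Z$ is $C^r$ and $P\circ Z=\phi\circ P$. If $d$ is the degree of $P$, then $k=\lceil r/d\rceil$, so $dk\le r+d-1$.

Let $\widehat Z(x,\bar x)$ and $\widehat\phi(t,\bar t)$ be the Taylor polynomials of degrees $r$ and $k$. Then
\[
P(Z)-P(\widehat Z)=o(|x|^{r+d-1}),\qquad \phi(P)-\widehat\phi(P,\overline P)=o(|x|^{dk}).
\]
Replacing $\bar x$ by an independent variable $y$, we obtain
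\begin{equation}\label{E:formal}
P(\widehat Z(x,y))\equiv\widehat\phi(P(x),P(y)),
\end{equation}
where $\equiv$ means equality modulo terms of degree greater than $dk$.

Let $L=\partial_x\widehat Z(0,0)$. The terms of degree $d$ in \eqref{E:formal} give $P(Lx)=\alpha P(x)$, so $L$ is invertible. There is therefore a formal series $A(y)$ with $A(0)=0$ and $\widehat Z(A(y),y)=0$. Apply the degree-preserving operator $\sum x_i\,\partial/\partial x_i$ to \eqref{E:formal}, and then substitute $x=A(y)$. The left side becomes zero, since $dP(0)=0$. Hence
\[
0\equiv d\cdot P(A(y))\cdot(\partial_t\widehat\phi)\bigl(P(A(y)),P(y)\bigr).
\]
The last factor has constant term $\alpha\ne0$, so $P(A(y))\equiv0$. Substituting $x=A(y)$ in \eqref{E:formal} itself now gives $\widehat\phi(0,P(y))\equiv0$. This is \eqref{E:jet}.

\smallskip\noindent
\textbf{Case 2: type $\tD_q$.} For $q=2$ there is nothing to prove, so let $q\ge3$. Write $\Phi=(Z(z,w),\phi(w))$. On $C$ we have $Z^2=\phi(w)^q$, and $Z(-z,w)=-Z(z,w)$ by injectivity. Let $Q$ be the part of the degree $r$ Taylor polynomial of $Z$ which is odd under $z\mapsto-z$. The Taylor remainder has derivative $o(|(z,w)|^{r-1})$, and $|z|\le|w|$ on $C$. The mean value inequality therefore gives
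\[
Z(z,w)=\tfrac12\bigl(Z(z,w)-Z(-z,w)\bigr)=Q+o(|z|\,|w|^{r-1})\qquad\text{on }C .
\]
Substitute $(z,w)=(\zeta^q,\zeta^2)$. The error term becomes $o(|\zeta|^{q+2r-2})$.

If $az+b\bar z$ is the linear part of $Q$, the leading terms of $Z^2=\phi^q$ give
\[
(a\zeta^q+b\bar\zeta^q)^2=(\alpha\zeta^2+\beta\bar\zeta^2)^q .
\]
The left side has at most three monomials. If $\beta\neq 0$, the right side has $q+1\ge4$. So $\beta=0$.

Suppose that \eqref{E:jet} first fails at some $j$ with $2\le j\le k$. After composing with the inverse of a lift \eqref{E:scale}, we may assume $\phi(t)=t+c\bar t^{\,j}+o(|t|^j)$ with $c\ne0$. Taking a square root of $\phi(\zeta^2)^q$ and using $j\le r$, we find
\[
\pm Q=\zeta^q+\tfrac q2\,c\,\zeta^{q-2}\bar\zeta^{2j}+o(|\zeta|^{q+2j-2}),
\]
where the sign is constant by continuity. Thus $\zeta^{q-2}\bar\zeta^{2j}$ comes from a monomial of $Q$. Every monomial of $Q$ is divisible by $z$ or by $\bar z$. This one is not divisible by $z=\zeta^q$. So its factor $\zeta^{q-2}$ is a power of $w$, and it is divisible by $\bar z=\bar\zeta^q$. Hence $q$ is even and $2j\ge q$. This contradicts $j\le k\le q/2-1$.
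\end{proof}

We now pass from special points to special fibers.

\begin{lemma}\label{L:glue}
Let $(\phi,h)$ be $r$--admissible, with $g,n$ arbitrary, and let $b\in\Delta$. Over a small disk $D$ around $b$ there is an isomorphism which covers $\phi$, has the regularity in Theorem~\ref{T:lift}, and induces the transported class $h$ on regular fibers.
\end{lemma}

\begin{proof}
Fix a reference path to $b$ and a representative of $h$ as in condition (2). It pairs each special point $p$ over $b$ with a point $p'$ of the same type and sign. Lemma~\ref{L:lift} gives orientation-preserving lifts $\Phi_p$ of $\phi$ with $\Phi_p(p)=p'$. We define them on disjoint polydisks $U_p^\varepsilon$, small enough that their images lie in disjoint polydisks around the points $p'$.

Choose $D$ small and convex in some chart, and transport $h$, respecting the pieces, to a point $y\in D\setminus\{b\}$. By Lemma~\ref{L:top}, we can compose $\Phi_p$ with a symmetry so that its restriction to the piece of $p$ is isotopic to that of $h$, inside the polydisk around $p'$. These isotopies have disjoint supports. Since $U_p^\varepsilon\cap X_y$ is the piece together with unmarked collars, isotopy extension lets us assume that $h=\Phi_p$ on $U_p^\varepsilon\cap X_y$ for every $p$.

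The spaces
\[
Y=f^{-1}(D)\setminus\bigcup\nolimits_p\Int U_p^{\varepsilon/2},\qquad
Y'=(f')^{-1}(\phi(D))\setminus\bigcup\nolimits_p\Phi_p(\Int U_p^{\varepsilon/2})
\]
are smooth bundles of compact marked surfaces. Take the product connection on the collars \eqref{E:collar} of $Y$, and its image under the $\Phi_p$ on the collars of $Y'$. Extend these to connections tangent to $S$ and $S'$. Parallel transport along the segments from $y$, and along their images under $\phi$, extends $h$ to a diffeomorphism $Y\to Y'$ which covers $\phi$ and takes $S$ to $S'$. It equals $\Phi_p$ on the collars, because $\Phi_p$ preserves the connections there. So it fits together with the maps $\Phi_p$.
\end{proof}

\begin{lemma}\label{L:realize}
For arbitrary $g,n$, any data $(\rho,\{V_\gamma\})$ come from a triple. The set $\Delta$ and the base charts $\psi_p$ can be prescribed freely, and hence so can the decorations.
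\end{lemma}

\begin{proof}
Let $V$ be the system of a reference path to $b$. Let $D$ be a small disk around $b$, which the path enters at $y\in\partial D$. Extend the pieces of $V$ by unmarked collars to disjoint embeddings $M^\varepsilon_{\psi_p(y)}\to\Sigma_g$. Let $\Sigma^\circ$ be the complement of the interiors of the images of the $M^{\varepsilon/2}_{\psi_p(y)}$. Glue each model $U^\varepsilon\cap F^{-1}(\psi_p(D))$, with projection $\psi_p^{-1}\circ F$, to $\Sigma^\circ\times D$ along the collars \eqref{E:collar}, using the chosen embedding times the identity of $D$. The product orientation extends over the model and gives $p$ the sign of its piece. As the multisection take the curves $C$ and the constant sections through the marked points of $\Sigma^\circ$.

The result has vanishing system $V$ and boundary monodromy $T(V)$. We can therefore glue these blocks to a bundle of marked surfaces with monodromy $\rho$ over the complement of the disks. Such a bundle exists because the base has dimension two.
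\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lift}]
A point is special exactly when its fiber is not locally a surface or $f|_S$ is not locally injective there. So an isomorphism preserves the special points. It intertwines the monodromies, and Lemmas~\ref{L:top} and~\ref{L:jet} give condition (2).

Conversely, let $(\phi,h)$ be $r$--admissible. By condition (1), transport of $h$ gives a well-defined isotopy class of diffeomorphisms $X_y\to X'_{\phi(y)}$ for each $y\notin\Delta$. The diffeomorphisms in these classes form a bundle over $B\setminus\Delta$. Its fiber is the identity component $G$ of $\Diff(\Sigma_g;\s)$. Lemma~\ref{L:glue} gives a section over punctured disks $D_b\setminus\{b\}$. Since $G$ is connected, the only obstruction to extending it lies in
\begin{equation}\label{E:obstruction}
H^2\Bigl(B\setminus\bigcup\Int D_b,\ \bigcup\partial D_b;\ \pi_1G\Bigr),
\end{equation}
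with local coefficients. When $2-2g-n<0$ we have $\pi_1G=1$; see \cite{EE} and \cite[Lemma~3.6]{BH2}. So the section extends. Smoothing it relative to slightly smaller disks gives $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $2-2g-n<0$]
Lemmas~\ref{L:top} and~\ref{L:jet} show that $C^r$ isomorphic triples have Hurwitz equivalent $r$--decorated factorizations. Here we replace the base map by an isotopic smooth one with the same $r$--jets along $\Delta$. The map in Theorem~\ref{main} is thus well defined, and it is onto by Lemma~\ref{L:realize}.

A Hurwitz equivalence provides a pair $(\phi,h)$ which matches the monodromies and the vanishing systems. It also provides, at each $b\in\Delta$, an orientation-preserving germ which matches the ideals $I_p$. By the disk theorem, we can isotope $\phi$ near $\Delta$, keeping its values on $\Delta$ fixed, until it has these germs. Then $(\phi,h)$ is $r$--admissible and Theorem~\ref{T:lift} applies.
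\end{proof}

In the positive, relatively minimal case the vanishing systems can be replaced by mapping classes. The following extends \cite[Lemmas~3.2 and~3.4]{BH2} for $g\ge1$.

\begin{proposition}\label{P:determine}
Let $g\ge1$. Among the vanishing systems whose pieces are positive and whose annular pieces are not null-homotopic in $\Sigma_g$, each $V$ is determined by $T(V)$.
\end{proposition}

\begin{proof}
For $N$ sufficiently divisible, $T(V)^N$ is a product of positive powers of the Dehn twists along all the boundary curves of the pieces. These curves are essential in $\Sigma_g\setminus\s$. A multitwist determines its set $\mathcal C$ of isotopy classes of curves and their exponents \cite[Lemma~3.17]{FM}.

Cut $\Sigma_g$ along $\mathcal C$. The disk pieces correspond to the components which are disks. For each of them, $m$ is the number of marked points, and the exponent $Nq/m$ of the boundary gives $q$. The pieces of type $\tN_m$ correspond to the other components in which $T(V)$ moves a marked point. On each of these open disks and annuli, $T(V)$ induces the class $R$. By Lemma~\ref{L:rigid} this fixes the parametrization up to isotopy and symmetry. Dividing $T(V)$ by the twists of the pieces found so far leaves a multitwist. Its exponents count the pieces of type $\tN$ parallel to each curve of $\mathcal C$.
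\end{proof}

A system with one piece has only one decoration. So for the triples considered in \cite{BH2}, with $g,n\ge1$, Theorem~\ref{main} and Proposition~\ref{P:determine} give \cite[Theorem~1.1]{BH2}.

\subsection{Fibers which are not hyperbolic}\label{S:euler} \

For $(g,n)=(0,0),(0,1),(0,2),(1,0)$, the group $G$ is homotopy equivalent to $SO(3)$, $SO(2)$, $SO(2)$, $T^2$, respectively. This follows from \cite{EE} and the evaluation fibrations. By duality, \eqref{E:obstruction} is the group $E$ of coinvariants of $\pi_1G$ under $\rho$. An exchange of two marked points acts on $\pi_1SO(2)$ by $-1$.

A \emph{root} of a vanishing system is a component of the complement of its annular pieces. For a triple, this is the same as a component of the special fiber with its nodes removed. Rooted systems are transported and isotoped as before. We now add an \emph{Euler datum} to the definition of a decorated factorization.

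\smallskip
\noindent (a) \emph{Suppose $g=0$, $n\in\{1,2\}$ and $\rho$ fixes the marked points.} Then $E=\Z$. The datum is an integer $e_i$ for each marked point. If $n=2$ we require
\begin{equation}\label{E:sum}
e_1+e_2=\sum q\,\sgn p-\sum\sgn p .
\end{equation}
The first sum runs over the pieces of $V_1,\ldots,V_l$ of types $\tD_q$, and the second over those of type $\tN$ which separate the marked points. For a triple, $S$ is a union of sections $S_i$, and $e_i=S_i\cdot S_i$.

\smallskip
\noindent (b) \emph{In the other cases with $g=0$}, we have $E=\Z/2$. The datum is a root for each $V_i$ and an element $e\in E$. We add a Hurwitz move, which moves one root across an annular piece and adds $1$ to $e$. For a triple with chosen roots, $e$ is the parity of $\sigma\cdot\sigma$ for a section $\sigma$ through the roots. Such sections exist since $S^2$ is simply connected.

\smallskip
\noindent (c) \emph{For $(g,n)=(1,0)$}, $E$ is the group of coinvariants of $H_1(T^2;\Z)$. The datum is a root for each $V_i$ and an element $e\in E$. The additional move takes a root across a piece $p$ and adds $(\sgn p)[c]$ to $e$. Here $c$ is the central curve of the piece, oriented as the boundary of the side we move to. For a triple with chosen roots, $e$ is the obstruction to extending local sections through the roots to a section over $B$, with the sign convention fixed below.

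\begin{proof}[Proof of Theorem~\ref{main} for $2-2g-n\ge0$]
We first check that the data of a triple obey these rules.

Let $g=0$, and let $\sigma,\sigma'$ be sections which avoid the nodes. Each node $p$ separates its fiber. Let $Y_p$ be the sum of the components on the side which misses $\sigma$. The fiber class $\Sigma$ pairs trivially with every component. Hence $Y_p$ pairs to $-\sgn p$ and $\sgn p$ with the inner and outer components at $p$, and to zero with all others. It follows that the $Y_p$ are orthogonal to each other, to $\Sigma$ and to $\sigma$, and that $Y_p^2=-\sgn p$.

If there are $\nu$ nodes, then $\pi_1X\cong\pi_1B$ and $\chi(X)=2\chi(B)+\nu$, so $b_2(X)=\nu+2$. Thus $\sigma$, $\Sigma$ and the $Y_p$ form a rational basis of $H_2(X)$. In this basis $\sigma'-\sigma$ is a multiple of $\Sigma$ minus $\sum(\sgn p)Y_p$, where $p$ runs over the nodes separating $\sigma$ from $\sigma'$. Summing over the same nodes,
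\[
(\sigma-\sigma')^2=-\sum\sgn p .
\]
Modulo $2$, this shows that $e$ in (b) is well defined and changes as stated. In (a), each point of type $\tD_q$ has $q$ even and contributes $(q/2)\sgn p$ to $S_1\cdot S_2$, so we get \eqref{E:sum}.

In (c), local sections through the same root are homotopic, so $e$ is well defined. Near a node, $(\varepsilon,t/\varepsilon)$ and $(t/\varepsilon,\varepsilon)$ are sections through the two branches. As $t$ goes around $0$, the coordinate $z$ of the first is constant and that of the second winds once around the annulus. The two obstructions therefore differ by $(\sgn p)[c]$, up to a universal sign. We choose the sign of $e$ to make it $+$.

In all three cases the Euler datum is preserved by topological isomorphisms. Now remove the part of $X$ over a small regular disk and glue it back by a loop $v\in\pi_1G$. This changes $e$, or $e_1$ in case (a), by $\pm[v]\in E$. Indeed, a loop of translations of $T^2$ adds its class to the obstruction. A full rotation of $S^2$ changes by $\pm1$ the self-intersection of a section through one of its fixed points. Together with Lemma~\ref{L:realize}, this realizes every Euler datum.

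Finally, suppose that $(\phi,h)$ is $r$--admissible and matches the Euler data, including the roots. The isomorphisms of Lemma~\ref{L:glue} match the roots, since they send the sides of each annular piece as the chosen representative of $h$ does. Extend them over the complement of a regular disk. This exhibits $X'$ as a regluing of $X$ by a loop $v$ which represents the obstruction in \eqref{E:obstruction}. The Euler data agree, so $[v]=0$. Hence the conclusion of Theorem~\ref{T:lift} holds for $(\phi,h)$. The additional moves only change the choice of roots on a given triple, so the proof ends as in the hyperbolic case.
\end{proof}

\subsection{Lefschetz pencils up to $C^r$ isomorphism} \

We use the definitions of \cite{BH2}, but allow several critical points on a fiber. A pencil is a Lefschetz fibration $f$ over $S^2$, defined away from a nonempty finite set of base points. At each base point $x$ there are an oriented chart $(z,w)$ and a diffeomorphism $\psi_x\colon S^2\to\CP^1$ with $\psi_x\circ f=[z:w]$. Conjugating both coordinates if necessary, we take $\psi_x$ to preserve the orientation. Isomorphisms of pencils are defined on the whole $4$--manifolds and preserve the sets of base points.

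Let $J_x$ be the complex structure on $S^2$ pulled back by $\psi_x$. Blowing up the base points gives a triple whose multisection is the union of the exceptional spheres. We identify its marked points with the base points.

\begin{theorem}\label{T:pencil}
Let $r\ge1$. The structures $J_x$ do not depend on the charts. Two Lefschetz pencils are $C^r$ isomorphic if and only if their blow-ups have an $r$--admissible pair $(\phi,h)$ such that $\phi^*J_{h(x)}=J_x$ for every base point $x$. They are topologically isomorphic if and only if their blow-ups are.

The structures $J_x$ can be prescribed arbitrarily, compatibly with the orientation of $S^2$, without changing the blow-up.
\end{theorem}

\begin{proof}
The blow-up is the closure of the graph of $f$. So topological isomorphisms of pencils lift to the blow-ups. Conversely, isomorphisms of the blow-ups descend to homeomorphisms on collapsing the exceptional spheres.

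Let $(\Phi,\phi)$ be a $C^r$ isomorphism of pencils, written in charts at a base point and its image. The real linear map $L=d\Phi_0$ takes each complex line $\ell$ to the complex line $\phi(\ell)$. Such a map is complex linear (compare \cite{G}). To see this, note that $L^{-1}iL$ preserves every complex line. Since it preserves the axes and the diagonal, it has the form $(z,w)\mapsto(Az,Aw)$. Since it preserves every line $w=\lambda z$, the map $A$ commutes with complex scalars. So $A=\pm i$, and the sign is $+$ because $\phi$ preserves the orientation.

Thus $\phi$ is a M\"obius transformation in these charts. In particular it is smooth and matches the complex structures. Applied to the identity map, this shows that $J_x$ is well defined. The lift of $\Phi$ to the blow-ups is a homeomorphism which is $C^r$ near the critical points. By Lemmas~\ref{L:top} and~\ref{L:jet}, it induces an $r$--admissible pair.

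Conversely, let $(\phi,h)$ be as in the statement. Theorem~\ref{T:lift} gives an isomorphism $\Phi$ of the blow-ups which covers $\phi$ and is smooth near the exceptional spheres. (If $g=0$ and $n\le2$, we use Section~\ref{S:euler}, with all $e_i=-1$.) In the charts at $x$ and $h(x)$, the map $\phi$ is induced by some $L\in GL_2(\C)$, which also acts on the tautological line bundle over $\CP^1$. Along the zero section, $L^{-1}\Phi$ is a germ of a diffeomorphism which preserves each oriented fiber and its origin.

Fiberwise rescaling deforms this germ to its fiber derivative. Polar decomposition deforms the derivative to multiplication by a map $\CP^1\to S^1$, and any such map is null-homotopic. The resulting isotopy to the identity is generated by a vertical vector field which vanishes on the zero section. Cutting this field off, we can arrange that $\Phi=L$ near each exceptional sphere. Then $\Phi$ descends to a $C^r$ isomorphism of the pencils.

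For the last assertion, choose $\psi_x$ inducing the given structure $J_x$, by uniformization. A fibered tubular neighborhood of a section of square $-1$ is isomorphic to a neighborhood of the zero section in the pull-back of the tautological bundle by $\psi_x$. Blow the section down using this identification.
\end{proof}

\begin{remark}
The proof of \cite[Corollary~3.10]{BH2} passes from a diffeomorphism of the blow-ups to a map of the pencils. That map is a homeomorphism, smooth away from the base points. Section~\ref{S:ex} shows that in general it cannot be replaced by a $C^1$ isomorphism.
\end{remark}

\section{Lefschetz fibrations which are not determined by their monodromy}\label{S:examples}

\subsection{Topological versus smooth isomorphism} \

\begin{corollary}\label{C:dichotomy}
Topologically isomorphic triples are bi-Lipschitz isomorphic. For $r\ge1$, the topological class of a triple contains exactly one $C^r$ class if each fiber has at most one special point not of type $\tD_2$. Otherwise it contains uncountably many.
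\end{corollary}

\begin{proof}
The first statement is the case $r=0$ of Theorem~\ref{main}, with the regularity given in Theorem~\ref{T:lift} and Section~\ref{S:euler}.

For $r\ge1$ we have $k(r)=0$ only for type $\tD_2$. If at most one piece of a system has another type, then the system has only one decoration, since $\mathcal G$ is transitive on $\mathcal J_k$.

Otherwise, observe that $\mathcal J_1\cong GL_2^+(\R)/\C^*$ is the hyperbolic plane, on which $\mathcal G$ acts by isometries. Consider the distances between the $1$--jets of the ideals $I_p$, over all pairs of special points which lie on a common fiber and are not of type $\tD_2$. They form a finite set which is a $C^1$ invariant. By Theorem~\ref{main}, this set can be made to contain any positive number without changing the topological class.
\end{proof}

These moduli do not appear in complex geometry.

\begin{corollary}
Consider triples in which $f$ is a holomorphic map with nondegenerate critical points and $S$ is a smooth holomorphic curve with no component in a fiber. Two such triples are smoothly isomorphic if and only if they are topologically isomorphic.
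\end{corollary}

\begin{proof}
By the holomorphic Morse lemma and Section~\ref{S:models}, one holomorphic chart at $b$ serves as $\psi_p$ for all special points over $b$. So in both triples every piece is decorated by $(t)+\m^{k+1}$. A Hurwitz equivalence for $r=0$ is then also one for $r=\infty$.
\end{proof}

\subsection{Elliptic fibrations and pencils of cubics}\label{S:ex} \

Let $a,b$ be curves meeting once in a torus with one marked point, and let $t_a,t_b$ be their Dehn twists. The braid relation turns $(t_at_b)^6=1$ into
\[
t_a^2\cdot t_b\,t_a\,(t_at_b)^4=1 .
\]
Regard $t_a^2$ as the twist of one system with two parallel pieces, and each other letter as a system with one piece. Realize the two parallel pieces with the base charts $t$ and $t-\frac12\bar t^{\,j}$. For each $j\ge1$ we obtain a positive, relatively minimal elliptic fibration $X_j\to S^2$ with a section.

\begin{proposition}
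For $j<j'$, the triples $X_j$ and $X_{j'}$ are $C^{2j-2}$ isomorphic but not $C^{2j-1}$ isomorphic.
\end{proposition}

\begin{proof}
For $r=2j-2$ the jet order is $j-1$, and the ideals on the fibers with two nodes all equal $(t)+\m^j$. For $r=2j-1$ the order is $j$. The two ideals then coincide for $X_{j'}$ and differ for $X_j$.
\end{proof}

So no finite degree of differentiability suffices to detect smooth isomorphism, even within a single topological class.

For pencils, moduli appear already with one critical point on each fiber. Take the factorization of any such pencil with $l\ge4$ critical points. By Lemma~\ref{L:realize} and Theorem~\ref{T:pencil}, it is realized by a pencil over $\CP^1$ with any $l$ distinct critical values, with holomorphic base charts $\psi_p$, and with every $J_x$ standard. A $C^1$ isomorphism between two of these pencils covers a M\"obius transformation. The critical values therefore give $l-3$ complex moduli. For instance, the factorization of a generic pencil of plane cubics has $l=12$, and it is shared by a family of pencils with nine complex moduli up to $C^1$ isomorphism.

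\begin{thebibliography}{99}

\bibitem{BH1} R.~\.{I}. Baykur and K. Hayano, \emph{Multisections of Lefschetz fibrations and topology of symplectic $4$--manifolds}, Geom. Topol. \textbf{20} (2016); arXiv:1309.2667.

\bibitem{BH2} R.~\.{I}. Baykur and K. Hayano, \emph{Hurwitz equivalence for Lefschetz fibrations and their multisections}, arXiv:1504.03051.

\bibitem{BF} A.~V. Bolsinov and A.~T. Fomenko, \emph{Integrable Hamiltonian systems: geometry, topology, classification}, Chapman \& Hall/CRC, 2004.

\bibitem{BI} A. Bolsinov and A. Izosimov, \emph{Smooth invariants of focus-focus singularities and obstructions to product decomposition}, J. Symplectic Geom. \textbf{17} (2019); arXiv:1706.07456.

\bibitem{D} S.~K. Donaldson, \emph{Lefschetz pencils on symplectic manifolds}, J. Differential Geom. \textbf{53} (1999).

\bibitem{DS} S. Donaldson and I. Smith, \emph{Lefschetz pencils and the canonical class for symplectic four-manifolds}, Topology \textbf{42} (2003).

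\bibitem{EE} C.~J. Earle and J. Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. \textbf{3} (1969).

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{F} L. Funar, \emph{Singular fibrations over surfaces}, arXiv:2202.07018.

\bibitem{G} R.~E. Gompf, \emph{Toward a topological characterization of symplectic manifolds}, J. Symplectic Geom. \textbf{2} (2004).

\bibitem{K} A. Kas, \emph{On the handlebody decomposition associated to a Lefschetz fibration}, Pacific J. Math. \textbf{89} (1980).

\bibitem{KK} V. Kharlamov and Vik.~S. Kulikov, \emph{On braid monodromy factorizations}, Izv. Math. \textbf{67} (2003); arXiv:math/0302113.

\bibitem{KT} Vik.~S. Kulikov and M. Teicher, \emph{Braid monodromy factorizations and diffeomorphism types}, Izv. Math. \textbf{64} (2000); arXiv:math/9905129.

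\bibitem{M} Y. Matsumoto, \emph{Lefschetz fibrations of genus two---a topological approach}, in: Topology and Teichm\"uller spaces, World Scientific, 1996.

\bibitem{MM} Y. Matsumoto and J.~M. Montesinos-Amilibia, \emph{Pseudo-periodic homeomorphisms and degeneration of Riemann surfaces}, Bull. Amer. Math. Soc. \textbf{30} (1994); arXiv:math/9401223.

\end{thebibliography}

\end{document}
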